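\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Reconfiguring Proportional Committees: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dong, Frank, Peters, and Suksompong proved that any two size-$k$ committees satisfying \emph{justified representation} (JR) are joined, one swap at a time, by a sequence of at most $2k$ committees satisfying a $2$-approximation of JR. We give a short proof of this theorem, which sorts each committee once and then counts disjoint groups of voters. The same ordering gives a short proof for \emph{extended justified representation} (EJR) and lowers the known approximation factor from $4$ to $3$. We also shorten the proof that the outcomes of seven standard voting rules are connected within JR.
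\end{abstract}

\section{Introduction}

In approval-based multiwinner voting, a committee of $k$ candidates is chosen on the basis of the candidates that each voter approves \citep{LS23}. Axioms such as justified representation (JR) and extended justified representation (EJR) require that large groups with shared interests have a say in the outcome \citep{ABC17}. If a sitting committee is to be replaced gradually, one would like these groups to be protected during the transition as well. This led \citet{DFPS26} to the following question.
\begin{quote}
\emph{How much proportionality must be given up in order to move between two proportional committees by single swaps?}
\end{quote}
Their central positive result is that, for JR, a factor of $2$ always suffices. They also showed that no smaller factor does. The purpose of this paper is to give a simpler proof of the positive result.

\subsection{Our Results}

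In Section~\ref{sec:JR}, we prove that any two JR committees are connected by a path of at most $2k$ committees satisfying $2$-JR, counting both endpoints (Theorem~\ref{thm:JR}). This is Theorem~3.7 of \citet{DFPS26} in full.\footnote{Theorem numbers refer to the arXiv version of their paper.} Our argument rests on a maximal family of disjoint, unrepresented groups of voters. Maximality yields $2$-JR, and disjointness yields every bound on size that we need. The proof uses no outside results.

In the same section, we show that any two EJR committees are connected through $3$-EJR committees (Theorem~\ref{thm:EJR}). The previous factor was $4$ \citep[Theorem~3.9]{DFPS26}.

Finally, in Section~\ref{sec:rules}, we use a single potential function to reprove that the outcomes of seven voting rules are connected within JR \citep[Theorem~4.5]{DFPS26}. Theorem~\ref{thm:JR} does not depend on either of these additional results.

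\subsection{Related Work}

The closest work is that of \citet{DFPS26}, and our JR proof keeps their overall plan: discard the least useful members, repair the resulting violations, and cross over to the other committee once half of the seats are free. We also use their observation that a JR committee represents more than $n/k$ voters of any group of $2n/k$ voters with a common candidate, where $n$ is the number of voters. The difference lies in the accounting. They construct an adaptive deletion order by induction, and then track coverage through interleaved deletions and insertions with a telescoping sum. We replace the induction by one sort, and the tracking by a count of disjoint sets. For EJR, we dispense with their modified PAV score and its logarithmic estimates.

Several of our tools are standard. Serving disjoint groups underlies the greedy construction of JR committees by \citet{ABC17}, and dividing one point per voter among committee members appears in their analysis of Proportional Approval Voting (PAV). The charging scheme in Lemma~\ref{lem:EJR} is adapted from the Greedy Justified Candidate Rule of \citet{BP23}. Lemma~\ref{lem:chain} is a variant of the familiar correspondence between token jumping and token addition and removal \citep{KMM12}.

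\citet{CHS24} initiated the study of committee reconfiguration, with scores in place of axioms. More recently, \citet{DP26} considered ranked ballots and obtained a factor of $3$ for the axioms rank-JR and rank-PJR+. We do not use their results. Since the factor may have the same origin in both settings, what we claim as new in Theorem~\ref{thm:EJR} is the bound for EJR.

\section{Preliminaries and Notation}

\paragraph{Approval-Based Multiwinner Voting}
An instance has a set $N$ of $n\ge1$ voters, a set $C$ of candidates, a ballot $A_v\subseteq C$ for every voter $v$, and a positive integer $k\le |C|$. Throughout, we write
\[
q=n/k.
\]
A set $X\subseteq C$ is a \emph{committee} if $|X|=k$ and a \emph{subcommittee} if $|X|\le k$. The set of voters \emph{represented} by $X$ is $N_X=\{v\in N: A_v\cap X\neq\emptyset\}$. A \emph{common candidate} of a group of voters is one that all of them approve.

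\paragraph{Proportionality Axioms}
Let $\alpha\ge1$. A set $X\subseteq C$ satisfies \emph{$\alpha$-JR} if every group of at least $\alpha q$ voters with a common candidate meets $N_X$. It satisfies \emph{$\alpha$-EJR} if, for each integer $\ell\ge1$, every group of at least $\alpha\ell q$ voters with at least $\ell$ common candidates contains a voter $v$ with $|A_v\cap X|\ge\ell$.\footnote{Read literally, the definition of \citet{DFPS26} protects only groups with $\alpha\ell$ common candidates. We use the more demanding version, as their proofs do, so our results hold under both readings.} The case $\alpha=1$ gives JR and EJR. All of these axioms are inherited by supersets.

\paragraph{Paths and Chains}
A \emph{swap} replaces one member of a committee by a non-member. A \emph{path} is a sequence of committees, each obtained from the previous one by a swap. It is convenient to allow empty seats and larger steps. Given one of the axioms above, a \emph{chain} is a sequence $X_0,\dots,X_p$ of subcommittees satisfying the axiom such that $|X_{i-1}\cup X_i|\le k+1$ for $1\le i\le p$. Chains can be reversed and concatenated.

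\begin{lemma}\label{lem:chain}
If a chain $X_0,\dots,X_p$ begins and ends with committees, then these are joined by a path of committees satisfying the axiom, with at most $\sum_{i=1}^p|X_i\setminus X_{i-1}|$ swaps.
\end{lemma}

\begin{proof}
Suppose that the current committee contains $X_{i-1}$. Swap in the missing members of $X_i$ one by one. While two or more are missing, at most $k-1$ current members lie in $X_{i-1}\cup X_i$, so we can swap out a member outside this union. When only one is missing, swap out any member outside $X_i$. Each committee along the way contains $X_{i-1}$ or $X_i$, and so satisfies the axiom.
\end{proof}

\section{(Extended) Justified Representation}\label{sec:JR}

Both theorems of this section use the same ordering of a committee $W$. Let every voter in $N_W$ divide one point equally among the members of $W$ that she approves. Label the members $c_1,\dots,c_k$ in nondecreasing order of points received, and let
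\[
Y_t=\{c_{t+1},\dots,c_k\}\qquad(0\le t\le k).
\]
As there are at most $n=kq$ points in total,
\begin{equation}\label{eq:light}
c_1,\dots,c_t\text{ together receive at most }tq\text{ points.}
\end{equation}

We first show that the loss of $c_1,\dots,c_t$ from a JR committee can be repaired with few candidates.

\begin{lemma}\label{lem:JR}
Let $W$ be a JR committee. There are sets of candidates $D_0\subseteq D_1\subseteq\dots\subseteq D_{k-1}$ such that, for each $t$, the set $Y_t\cup D_t$ satisfies $2$-JR, $|D_t|\le t$, and $|D_t|<k/2$.
\end{lemma}

\begin{proof}
Call a group of voters \emph{$t$-critical} if it has at least $2q$ members, has a common candidate, and is disjoint from $N_{Y_t}$. A $t$-critical group is also $(t+1)$-critical. We can therefore choose families $\mathcal S_0\subseteq\dots\subseteq\mathcal S_{k-1}$ such that $\mathcal S_t$ is an inclusion-maximal family of pairwise disjoint $t$-critical groups. Fix one common candidate for each chosen group, and let $D_t$ consist of the candidates fixed for the groups in $\mathcal S_t$.

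A group witnessing that $Y_t\cup D_t$ violates $2$-JR would be $t$-critical. It would also be disjoint from all groups in $\mathcal S_t$, whose voters are represented by $D_t$. By maximality, there is no such group.

Since $W$ satisfies JR, fewer than $q$ voters of a $t$-critical group lie outside $N_W$. The others, of whom there are more than $q$, give their entire point to $c_1,\dots,c_t$. The groups in $\mathcal S_t$ are disjoint, so \eqref{eq:light} gives $|D_t|\le|\mathcal S_t|\le t$.

Finally, if $\mathcal S_t$ is nonempty, then some points were awarded, so some voter approves $c_k\in Y_t$. She belongs to no group in $\mathcal S_t$. Hence $2q|\mathcal S_t|<n$, that is, $|\mathcal S_t|<k/2$.
\end{proof}

Applying the lemma to both committees gives the main theorem.

\begin{theorem}\label{thm:JR}
In every instance, any two JR committees $W,W'$ are joined by a path of at most $2k$ committees, including $W$ and $W'$, all of which satisfy $2$-JR.
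\end{theorem}

\begin{proof}
Let $X_t=Y_t\cup D_t$ and $r=|D_{k-1}|$, with $D_t$ as in Lemma~\ref{lem:JR}. Define $X'_t$ and $r'$ likewise for $W'$, and note that $r+r'\le k-1$. Consider the sequence of $2$-JR sets
\[
W=X_0,\ X_1,\ \dots,\ X_{k-1},\ X'_{k-1},\ \dots,\ X'_1,\ X'_0=W'.
\]
We have $|X_t|\le(k-t)+t=k$ and $X_{t-1}\subseteq X_t\cup\{c_t\}$, and the same holds for $W'$. In the middle, $|X_{k-1}\cup X'_{k-1}|\le(r+1)+(r'+1)\le k+1$. Thus, the sequence is a chain.

Its first half brings in at most $r$ candidates, the middle step at most $r'+1$, and each of the last $k-1$ steps at most one. Lemma~\ref{lem:chain} therefore gives a path with at most $k+r+r'\le 2k-1$ swaps.
\end{proof}

The families $\mathcal S_t$ can be built greedily, so the path can be found in polynomial time.

We now turn to EJR. Here we do not try to make the repair sets nested. Instead, we make them small enough for two consecutive ones to fit into the committee together.

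\begin{lemma}\label{lem:EJR}
Let $W$ be an EJR committee and $1\le t\le k$. There is a set $E_t$ of fewer than $t/2$ candidates such that $Y_t\cup E_t$ satisfies $3$-EJR.
\end{lemma}

\begin{proof}
Write $u_v=|A_v\cap W|$ and $y_v=|A_v\cap Y_t|$, and start with $X=Y_t$. A \emph{demand} is a pair $(d,\ell)$, with $d\notin X$ and $\ell\ge1$ an integer, such that more than $2\ell q$ voters $v$ approve $d$ and satisfy
\[
|A_v\cap X|<\ell\le u_v.
\]
As long as there is a demand, take one with the largest $\ell$, charge each of these voters $1/\ell$, and add $d$ to $X$. Let $E_t$ be the set of added candidates.

\textbf{Proportionality:} Suppose that at least $3\ell q$ voters have $\ell$ common candidates, yet each of them approves fewer than $\ell$ members of the final set $X$. One of the common candidates, say $d$, is then outside $X$. Since $W$ satisfies EJR, fewer than $\ell q$ of these voters have $u_v<\ell$. The remaining voters make $(d,\ell)$ a demand, a contradiction.

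\textbf{Size:} Enlarging $X$ creates no new demands, so the chosen values of $\ell$ never increase. Consider a voter $v$ whose last charge is $1/\ell$. Each of her charges is at most $1/\ell$. Each also raises $|A_v\cap X|$ by one, and this quantity starts at $y_v$ and is at most $\ell$ just after her last charge. As $\ell\le u_v$, she pays at most
\[
\frac{\ell-y_v}{\ell}\le\frac{u_v-y_v}{u_v},
\]
which is exactly the part of her point that went to $c_1,\dots,c_t$. By \eqref{eq:light}, the charges sum to at most $tq$. Every added candidate collects more than $2q$, so $|E_t|<t/2$.
\end{proof}

\begin{theorem}\label{thm:EJR}
In every instance, any two EJR committees $W,W'$ are joined by a path of committees satisfying $3$-EJR.
\end{theorem}

\begin{proof}
Let $E_0=\emptyset$ and $X_t=Y_t\cup E_t$, and define $X'_t$ likewise for $W'$. For $1\le t\le k$,
\[
|X_{t-1}\cup X_t|\le(k-t+1)+\frac{t-1}{2}+\frac t2=k+\frac12,
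\]
so this union has at most $k$ members. The same holds for $W'$, and $|X_k\cup X'_k|<k/2+k/2=k$. Hence $X_0,\dots,X_k,X'_k,\dots,X'_0$ is a chain for $3$-EJR, and Lemma~\ref{lem:chain} applies.
\end{proof}

This path has $O(k^2)$ swaps, whereas the $4$-EJR path of \citet{DFPS26} has $O(k)$. Our argument recovers that bound too. Replacing $2\ell q$ by $3\ell q$ in the definition of a demand gives $4$-EJR with $|E_t|<t/3$. Then $|X_s\cup X_t|\le k$ whenever $s<t\le2s$, so the chain need only visit $t=0$, the powers of two below $k$, and $t=k$.

\section{Specific Voting Rules}\label{sec:rules}

We next consider paths that satisfy JR exactly. The rules CCAV and PAV choose the committees that maximize, respectively,
\[
\mathrm{CC}(X)=|N_X|\qquad\text{and}\qquad \mathrm{PAV}(X)=\sum_{v\in N}\ \sum_{j=1}^{|A_v\cap X|}\frac1j .
\]
All such committees satisfy JR \citep{ABC17}. We also treat the Method of Equal Shares (MES), the Greedy Justified Candidate Rule (GJCR), GreedyEJR, seqPhragm\'en, and seqCCAV, as defined by \citet[Section~2]{DFPS26}. We recall what is needed about them below.

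Call a set $X$ \emph{efficient} if $|N_X|\ge q|X|$. Every efficient set is a subcommittee. For a score $F\in\{\mathrm{CC},\mathrm{PAV}\}$, define
\[
\Phi(X)=F(X)-q|X|,
\]
and call $c\in X$ \emph{weak} if $F(X)-F(X\setminus\{c\})<q$. To \emph{prune} a weak member $c$ from a JR set $X$, delete it and then, as long as JR fails, add a candidate approved by at least $q$ unrepresented voters. The deletion strictly increases $\Phi$ and no addition decreases it, so repeated pruning must end. Moreover, if the resulting set $X^+$ is a subcommittee, then $|X\cup X^+|\le|X^+\cup\{c\}|\le k+1$.

\begin{lemma}\label{lem:efficient}
Any two efficient JR sets are joined by a chain for JR.
\end{lemma}

\begin{proof}
Starting from the empty set, add candidates $g_1,\dots,g_p$, each approved by at least $q$ voters not yet represented, until JR holds. Each prefix $G_i=\{g_1,\dots,g_i\}$ is efficient. We show that an efficient JR set $X\supseteq G_{i-1}$ is joined by a chain to an efficient JR set containing $G_i$. Repeating this joins every efficient JR set to a superset of $G_p$, and hence to $G_p$ itself.

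Take $F=\mathrm{CC}$ and $Z=X\cup\{g_i\}$, so that $\Phi(Z)\ge-q$. While $Z$ is not efficient, prune a weak member outside $G_i$. One exists, since otherwise each member of $Z\setminus G_i$ would be the sole representative of at least $q$ voters, giving $|N_Z|\ge|N_{G_i}|+q|Z\setminus G_i|\ge q|Z|$. After each pruning, $\Phi(Z)>-q$, so $q|Z|<n+q$ and thus $|Z|\le k$. Therefore, $X$ followed by the results of the prunings is the required chain. If no pruning is needed, the chain is $X,Z$.
\end{proof}

\begin{theorem}\label{thm:rules}
In every instance, any two committees chosen by CCAV, PAV, MES, GJCR, GreedyEJR, seqPhragm\'en, or seqCCAV, possibly by different rules, are joined by a path of JR committees.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:chain} and~\ref{lem:efficient}, it is enough to join each such committee $W$ to an efficient JR set by a chain.

\textbf{CCAV and PAV:} Let $F$ be the score of the rule. In the sum $\sum_{c\in X}\bigl(F(X)-F(X\setminus\{c\})\bigr)$, each voter in $N_X$ contributes at most $1$ and all others contribute $0$. Hence every set that is not efficient has a weak member. Starting from $W$, prune until the set is efficient. From the first deletion onward, $\Phi$ exceeds $\Phi(W)$, so by the optimality of $W$ the current set never again has exactly $k$ members. Its size drops to $k-1$ and changes in steps of one, so it stays below $k$. The prunings thus give a chain.

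\textbf{The other rules:} Here $W$ contains an efficient JR set $X$, so $W,X$ is a chain. This follows from observations of \citet{BP24} and \citet{DFPS26}, which we recall. Note that a set is efficient if its members can be bought at price $1$ by voters who approve them, with nobody paying more than $1/q$ in total.
\begin{itemize}
\item MES and GJCR buy candidates in this way and do not stop while JR fails. The spending limit is part of the definition of MES, and is proved for GJCR by \citet{BP23}. Let $X$ be the outcome before any remaining seats are filled.
\item GreedyEJR serves disjoint groups until EJR holds, adding $\ell$ common candidates for a group of at least $\ell q$ voters. Again, let $X$ be the outcome before any remaining seats are filled.
\item Under seqPhragm\'en, voters earn money at unit rate and buy a candidate as soon as those who approve it hold $1$ in total. Let $X$ consist of the purchases made by time $1/q$. At that time, any $q$ or more unrepresented voters could afford a common candidate.
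\item The rule seqCCAV repeatedly adds a candidate representing the most new voters. Let $X$ be the longest initial run in which each candidate represents at least $q$ new voters.
\end{itemize}
In the last two cases, $X$ is efficient. If $|X|<k$, then $X$ satisfies JR because the rule could otherwise have extended it. If $|X|=k$, then $N_X=N$, so $X$ satisfies JR as well.
\end{proof}

\section{Conclusion and Future Directions}

The optimal factor of $2$ for reconfiguring JR committees follows from sorting each committee and counting disjoint groups, and the same ordering gives a factor of $3$ for EJR. We do not settle the question of \citet{DFPS26} of whether $2$ also suffices for EJR. In our argument, the gap has a single source: the repair sets for JR are nested, whereas for EJR we must hold two of them at once. It would be interesting to know whether one EJR repair set can be turned into the next without this extra room.

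\end{document}
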